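\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\ty}[1]{\underline{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}

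\begin{document}
\title[Quiver varieties and PHBs with arbitrary weights]{Quiver varieties and moduli spaces of parabolic Higgs bundles with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For small parabolic weights, the moduli space of holomorphically trivial parabolic Higgs bundles over $\CP^1$ is known to be isomorphic to a star-shaped quiver variety. The basic example is a hyperpolygon space. We determine exactly for which weights this isomorphism holds, in every rank, for all flag types and all residue eigenvalues, and with no genericity assumption. The answer is a finite list of linear inequalities, indexed by decompositions of dimension vectors into two positive roots. For all other weights the moduli space is a proper open subset of the quiver variety, and is not isomorphic to it. We compute the dimension of its complement, and in particular we decide when the moduli space is empty.
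\end{abstract}
\maketitle

\section{Introduction}

A parabolic Higgs bundle over $\CP^1$ with trivial underlying vector bundle is given by a flag and a residue at each marked point. The same data define a representation of a star-shaped quiver. The two objects come with different stability conditions, and in this paper we compare the resulting moduli spaces for all values of the parabolic weights. We find the exact set of weights for which they are isomorphic, and for the remaining weights we compute the dimension of the locus where they differ. We first recall the two spaces and what is known about them.

Let $Q$ be a star-shaped quiver with $n$ legs and let $v$ be a dimension vector. A complex parameter $\lambda$ and a real parameter $\theta$ determine a Nakajima quiver variety $X$ \cite{Na}. For $v=(2;1,\ldots,1)$ and $\lambda=0$ this is the hyperpolygon space of Konno \cite{Ko}. By the work of Crawley-Boevey \cite{CB1}, the basic properties of $X$ can be read from the root system of $Q$ and its symmetric bilinear form $(\,\cdot\,,\cdot\,)$.

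On the other side, consider degree-$0$ parabolic Higgs bundles (PHBs) over $\CP^1$ with $n$ marked points. The dimensions of the flags give $v$. The eigenvalues of the residues give $\lambda$, and the differences of consecutive parabolic weights $\beta_{ij}$ give $\theta$. Inside the moduli space of polystable PHBs, those with trivial underlying bundle form an open set $\cH$. Stability of a quiver representation tests the invariant subbundles of degree $0$, whereas stability of a PHB also tests those of negative degree.

Godinho and Mandini \cite[Theorem 3.1]{GM} constructed an isomorphism $X\cong\cH$ for hyperpolygon spaces, and it was shown in \cite{BFGM} to be symplectic. Their theorem is stated for all generic weights, but the subbundles of negative degree make a restriction necessary (see Example~\ref{ex:rank2}). A corrected statement is given by Fredrickson and Yae \cite{FY}, and Meneses \cite{Me} describes the rank-$2$ moduli spaces with four marked points for arbitrary weights. In higher rank the correspondence was considered by Fisher and Rayan \cite{FR} and by Rayan and Schaposnik \cite{RS}. Wen \cite{We} proved the isomorphism in every rank for sufficiently small rational weights. Yae \cite{Yae} treated partial flags and nonzero eigenvalues, again under a restriction on the weights. For full flags, nilpotent residues and generic weights, Heller, Heller and Meneses \cite[Proposition 2.15]{HHM} give the explicit sufficient condition $\sum_{i,j}|\bar\beta_{ij}|<1$, where the weights $\bar\beta_{ij}$ are normalized to have sum zero at each marked point.

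Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition. The space $\cH$ is always the complement of a closed subset $Z\subset X$. Suppose that $X$ has a stable point (the general case reduces to this one), and consider the finite set
$$
\cW:=\{\,w \mid w \text{ and } v-w \text{ are positive roots},\ \lambda\cdot w=0,\ \theta\cdot w\geq 1\,\}.
$$
We prove that $X$ and $\cH$ are isomorphic if and only if $\cW$ is empty, and that otherwise
\begin{equation}\label{eq:intro}
\codim Z=\max\Big\{0,\ \min_{w\in\cW}\big(-(w,v-w)-1\big)\Big\}.
\end{equation}
Neither statement depends on the position of the marked points. For full flags and nilpotent residues the criterion becomes the single inequality
$$
\sum_j\Big|\sum_i\bar\beta_{ij}\Big|<2
$$
(Corollary~\ref{cor:full}). For partial flags $\cH$ can be empty while $X$ has arbitrarily large dimension (Example~\ref{ex:min}).

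Decompositions into two roots also describe the GIT walls of quiver varieties, by a theorem of Bellamy, Craw and Schedler \cite{BCS}, and the numbers in \eqref{eq:intro} are familiar from wall crossing on K3 surfaces \cite{BM}. Arguments of that kind bound the dimension of $Z$ from above. The main difficulty is the opposite inequality, because a wall might affect only PHBs whose underlying bundle is nontrivial. To exclude this we deform Higgs fields to connections. We prove that a general nonsplit extension of an irreducible connection of degree $1$ by one of degree $-1$ lives on the trivial bundle (Theorem~\ref{thm:ext}). We then degenerate these Fuchsian systems to PHBs with the prescribed eigenvalues, using the Hitchin map to control the limit.

The paper is organized as follows. Section~\ref{sec:prel} collects what we need about roots, PHBs, connections and quiver varieties. In Section~\ref{sec:main} we state the main theorem and embed $\cH$ in $X$. Section~\ref{sec:upper} proves the upper bound for $\dim Z$. In Section~\ref{sec:fuchs} we construct reducible Fuchsian systems, and in Section~\ref{sec:lower} we use them to prove the lower bound. Section~\ref{sec:ex} contains explicit formulas and examples.

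\section{Preliminaries}\label{sec:prel}

All moduli spaces are taken with their reduced structure. We fix distinct points $x_1,\ldots,x_n\in\C\subset\CP^1$ and positive integers $s_1,\ldots,s_n$. We write $D=x_1+\cdots+x_n$, and $K\cong\cO(-2)$ for the canonical bundle.

\subsection{Star-shaped quivers and their roots}
The quiver $Q$ has a central vertex $0$ and legs $0\leftarrow[i,1]\leftarrow\cdots\leftarrow[i,s_i-1]$ for $1\leq i\leq n$. Let $I$ be its vertex set and $(e_\ell)_{\ell\in I}$ the standard basis of $\Z^I$. For $u\in\Z^I$ put $u_{i0}:=u_0$, $u_{is_i}:=0$ and $m_{ij}(u):=u_{i,j-1}-u_{ij}$ for $1\leq j\leq s_i$. We call $u$ a \emph{type} if $u_0>0$ and all $m_{ij}(u)\geq0$. The Cartan matrix of $Q$ defines the even form
\begin{equation}\label{eq:form}
(u,u')=(2-n)u_0u'_0+\sum_{i,j}m_{ij}(u)\,m_{ij}(u').
\end{equation}
Put $p(u):=1-\frac12(u,u)$, so that
\begin{equation}\label{eq:p}
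p(u+u')=p(u)+p(u')-1-(u,u').
\end{equation}
We use the following standard facts about roots (see \cite[Chapter 5]{Kac} and \cite{CB3}).
\begin{itemize}
\item[(R1)] A positive root is either a type or a \emph{leg root}, that is, the sum of the $e_\ell$ over an interval in one leg not containing $0$.
\item[(R2)] Real roots are indivisible and have $(u,u)=2$. Imaginary roots have $(u,u)\leq0$. The positive imaginary roots are the Weyl conjugates of the vectors in the \emph{fundamental region}, which consists of the nonzero $u\geq0$ with connected support and $(u,e_\ell)\leq0$ for all $\ell$. A nonzero vector in $\Z^I$ proportional to an imaginary root is an imaginary root.
\item[(R3)] If $u,u'$ are positive roots and $(u,u')<0$, then $u+u'$ is a root. If $u$ is a real root, $u'\neq u$ is a root and $(u,u')>0$, then $u'-u$ is a root.
\end{itemize}
For a subgroup $\Lambda\subset\Z^I$, let $\Sigma(\Lambda)$ be the set of positive roots $u\in\Lambda$ such that $p(u)>\sum_j p(u_j)$ whenever $u=\sum_j u_j$ is a sum of two or more positive roots in $\Lambda$. By induction on the height, every positive root in $\Lambda$ is a sum of elements of $\Sigma(\Lambda)$.

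\begin{lemma}\label{lem:imag}
Let $x,y$ be positive imaginary roots which are not proportional. Then $(x,y)<0$. If $(x,y)=-1$, then $\Z x+\Z y$ is a direct summand of $\Z^I$. If moreover $(x,x)=(y,y)=0$, then $y-x$ is a real root.
\end{lemma}
\begin{proof}
We may assume that $x$ is in the fundamental region. Then all the terms of $(x,y)=\sum_\ell y_\ell(x,e_\ell)$ are nonpositive. Both supports are connected and contain $0$. Put $J:=\supp x$.

$\bullet$ Suppose that $\supp y\subset J$. Summing over the vertices and the edges of $J$, we have
$$
(y,y)=\sum_\ell\frac{y_\ell^2}{x_\ell}(x,e_\ell)+\sum_{\{\ell,\ell'\}}x_\ell x_{\ell'}\Big(\frac{y_\ell}{x_\ell}-\frac{y_{\ell'}}{x_{\ell'}}\Big)^2 .
$$
The second sum is positive and $(y,y)\leq0$. So the first sum is negative, which gives $(x,y)<0$ and $(x,x)<0$. If $(x,y)=-1$, the first sum equals $-1/x_\ell$ for some $\ell$. Hence $(y,y)>-1$, that is, $(y,y)=0$. The lattice $\Z x+\Z y$ is then unimodular, and so it is a direct summand.

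$\bullet$ Otherwise some $\ell\in\supp y\setminus J$ has a neighbour $\ell'\in J$, and $(x,y)\leq-y_\ell x_{\ell'}<0$. If $(x,y)=-1$, then $\ell$ is unique and $y_\ell=x_{\ell'}=1$. Since $x_\ell=0$, the lattice is a direct summand. Suppose in addition that $(x,x)=(y,y)=0$. Then $J$ is an affine diagram with minimal imaginary root $x$. By (R1) we can write $y=\rho+\gamma+kx$, where $\rho$ is a leg root starting at $\ell$ and $\gamma$ is supported on $J\setminus\{\ell'\}$. We have $(\rho,\gamma)=0$ and $(\rho,x)=-1$, so $(y,y)=0$ gives $k=1+\frac12(\gamma,\gamma)$. Thus $y-x=\rho+\gamma+\frac12(\gamma,\gamma)x$. This is the image of $\rho$ under the translation by $-\gamma$ in the affine Weyl group of $J$ \cite[\S6.5]{Kac}.
\end{proof}

\begin{lemma}\label{lem:split}
Let a positive root $c$ be a sum of $k\geq2$ positive roots $u_j$ with $(u_j,u_l)\geq0$ for all $j\neq l$. Then, for some $j$, the vector $c-u_j$ is a positive root and $p(u_j)+p(c-u_j)>p(c)$.
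\end{lemma}
\begin{proof}
The inequality holds for every $j$ by \eqref{eq:p}. If some $u_j$ is real, then $(c,u_j)\geq2$ and (R3) applies. Otherwise all the $u_j$ are proportional by Lemma~\ref{lem:imag}, and (R2) applies.
\end{proof}

\subsection{Parabolic Higgs bundles and connections}
A \emph{parabolic bundle} is a vector bundle $E$ over $\CP^1$ with flags
$$E_{x_i}=E_{i0}\supseteq E_{i1}\supseteq\cdots\supseteq E_{is_i}=0.$$
Its type $\ty E$ has coordinates $\rk E$ and $\dim E_{ij}$. Subbundles and quotients carry the induced flags. We say that $E$ is \emph{trivial} if its underlying vector bundle is.

Let $\epsilon\in\C$ and let $\zeta=(\zeta_{ij})$, $1\leq j\leq s_i$, be complex numbers. An \emph{$(\epsilon,\zeta)$-connection} is a parabolic bundle with a $\C$-linear map $\nabla:E\to E\otimes K(D)$ such that
$$
\nabla(fs)=f\nabla s+\epsilon\, s\otimes df,\qquad(\Res_{x_i}\nabla-\zeta_{ij})E_{i,j-1}\subset E_{ij}.
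$$
For $\epsilon=0$ this is a PHB with eigenvalues $\zeta$, and we write $\Phi$ for $\nabla$. Define $\lambda(\zeta)\in\C^I$ by $\lambda(\zeta)_0=-\sum_i\zeta_{i1}$ and $\lambda(\zeta)_{ij}=\zeta_{ij}-\zeta_{i,j+1}$. The residue theorem gives
\begin{equation}\label{eq:fuchs}
\lambda(\zeta)\cdot\ty E=-\sum_{i,j}\zeta_{ij}\,m_{ij}(\ty E)=\epsilon\deg E .
\end{equation}
A connection is \emph{irreducible} if it has no proper nonzero invariant subbundle. It is \emph{slope stable} if all such subbundles $F$ satisfy $\deg F/\rk F<\deg E/\rk E$; no weights are involved here. It is a \emph{brick} if its endomorphisms are the scalars. Slope stable connections are bricks.

\subsubsection{Deformation theory}
For two $(\epsilon,\zeta)$-connections consider the complex
$$
C(E,F):\quad ParHom(E,F)\longrightarrow SParHom(E,F)\otimes K(D),\qquad f\mapsto\nabla f:=\nabla_Ff-f\nabla_E .
$$
Here parabolic maps send $E_{ij}$ to $F_{ij}$, and strongly parabolic maps send $E_{i,j-1}$ to $F_{ij}$. The complex is exact in each variable, and we denote its hypercohomology by $\HH^k(E,F)$. The following facts are standard (see \cite{Y2} for PHBs and \cite{In} for connections). The space $\HH^0(E,F)$ consists of the morphisms, $\HH^1(E,F)$ classifies the extensions of $E$ by $F$, and $\HH^1(E,E)$ classifies the first order deformations of $E$. Serre duality and Riemann--Roch give
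\begin{equation}\label{eq:euler}
\HH^k(E,F)\cong\HH^{2-k}(F,E)^*,\qquad\sum_k(-1)^k\dim\HH^k(E,F)=(\ty E,\ty F).
\end{equation}
The duality is induced by the trace, and we write $\omega$ for the resulting symplectic form on $\HH^1(E,E)$. If $E$ is a brick, this space has dimension $2p(\ty E)$.

Bricks are unobstructed, even when the parameters vary. More precisely, the stack of connections is smooth at a brick $E$ over the hyperplane of pairs $(\epsilon,\zeta)$ satisfying \eqref{eq:fuchs}. Indeed, the obstructions lie in $\HH^2(E,E)$, which the trace maps isomorphically onto $H^1(K)$. The trace of an obstruction is the obstruction for $\det E$, and this vanishes by \eqref{eq:fuchs}. In particular, for fixed $(\epsilon,\zeta)$ a brick belongs to a \emph{complete family}: a family over a smooth irreducible affine variety whose Kodaira--Spencer maps are surjective.

\begin{lemma}\label{lem:brick}
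The type of a PHB which is a brick is a positive root.
\end{lemma}
\begin{proof}
Let $u$ be the type. Deform the PHB so that $\lambda(\zeta)$ is very general in $u^\perp$. An indecomposable summand of the underlying parabolic bundle inherits, by projection, a Higgs field with eigenvalues $\zeta$. By \eqref{eq:fuchs} its type is proportional to $u$. The type of an indecomposable parabolic bundle over $\CP^1$ is a root \cite{CB4}. Since $2p(u)=\dim\HH^1\geq0$, we have $(u,u)\leq 2$, and (R2) shows that $u$ is a root.
\end{proof}

\subsubsection{Nonresonant connections}\label{sec:nonres}
We call $\zeta$ \emph{nonresonant} if $\zeta_{ij}-\zeta_{il}\notin\Z$ for $j\neq l$. Equivalently, the lattice
$$L_\zeta:=\{u\in\Z^I\mid\lambda(\zeta)\cdot u\in\Z\}$$
contains no leg root. The residues of a $(1,\zeta)$-connection are then diagonalizable and determine the flags. By Deligne's extension theorem, these connections form an abelian category. It is equivalent to the category of local systems on $\CP^1\setminus D$ whose monodromy at $x_i$ is diagonalizable with eigenvalues among the $\exp(-2\pi\sqrt{-1}\,\zeta_{ij})$. In these terms, the theorem of Crawley-Boevey and Shaw on the Deligne--Simpson problem gives the following.

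\begin{Theorem}[{\cite[Theorem 1.1]{CBS}}]\label{thm:CBS}
If $\zeta$ is nonresonant and $u\in\Sigma(L_\zeta)$, then there is an irreducible $(1,\zeta)$-connection of type $u$.
\end{Theorem}

\subsection{Quiver varieties}
Let $u\geq0$ in $\Z^I$ and $\vartheta\in\R^I$ satisfy $\lambda(\zeta)\cdot u=\vartheta\cdot u=0$. Take vector spaces $V_\ell$ of dimension $u_\ell$, with $V_{i0}:=V_0$ and $V_{is_i}:=0$. Consider maps $\mathsf q_{ij}:V_{ij}\to V_{i,j-1}$ and $\mathsf p_{ij}:V_{i,j-1}\to V_{ij}$ with
\begin{equation}\label{eq:moment}
\sum_i\mathsf q_{i1}\mathsf p_{i1}=\lambda(\zeta)_0,\qquad\mathsf q_{i,j+1}\mathsf p_{i,j+1}-\mathsf p_{ij}\mathsf q_{ij}=\lambda(\zeta)_{ij}.
\end{equation}
Such a representation is $\vartheta$-semistable if $\vartheta\cdot\dim U\leq0$ for all proper nonzero subrepresentations $U$, and $\vartheta$-stable if these inequalities are strict. The GIT quotient $X(u;\zeta,\vartheta)$ parameterizes the $\vartheta$-polystable representations and is projective over $X(u;\zeta,0)$ \cite{Ki}.

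\begin{Theorem}[{\cite[Theorem 1.2]{CB1}}]\label{thm:CB}
The variety $X(u;\zeta,\vartheta)$ has a stable point if and only if $u\in\Sigma(\Z^I\cap\lambda(\zeta)^\perp\cap\vartheta^\perp)$. In this case its stable locus is dense, smooth and connected, of dimension $2p(u)$.
\end{Theorem}

The theorem is stated in \cite{CB1} for $\vartheta=0$, and the general case follows by hyperk\"ahler rotation. Indeed, rotating $(\vartheta,\operatorname{Re}\lambda,\operatorname{Im}\lambda)$ gives a homeomorphism of quiver varieties which preserves stabilizers and direct sums. After a very general rotation, the integer vectors orthogonal to the new complex parameter are exactly those orthogonal to all three parameters. Every representation is then semistable, and the stable ones are the simple ones.

Suppose now that all $\vartheta_{ij}>0$. By \eqref{eq:moment}, the kernels of the compositions $V_{ij}\to V_0$ form a subrepresentation supported on the legs. They therefore vanish for a semistable representation, and the $V_{ij}$ form flags in $V_0$. Put $A_i:=\mathsf q_{i1}\mathsf p_{i1}+\zeta_{i1}$. Equations \eqref{eq:moment} say that $\sum A_i=0$ and that $\mathsf p_{ij}$ is the restriction of $A_i-\zeta_{ij}$ to $V_{i,j-1}$ (cf. \cite{CB3,We,Yae}). Hence, for any $\epsilon$, the formula
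\begin{equation}\label{eq:dict}
E=V_0\otimes\cO,\qquad\nabla=\epsilon\,d+\sum_iA_i\frac{dz}{z-x_i}
\end{equation}
identifies representations with injective maps $\mathsf q_{ij}$ with trivial $(\epsilon,\zeta)$-connections. This also holds in families. Subbundles of $E$ have nonpositive degree, and those of degree $0$ are constant. Since $\vartheta_{ij}>0$, it follows that $E$ is $\vartheta$-semistable if and only if $\vartheta\cdot\ty F\leq0$ for all proper nonzero invariant subbundles $F$ \emph{of degree $0$}. The same holds for stability, with strict inequalities. At a stable point the tangent space of the quiver variety is $\HH^1(E,E)$.

\section{Trivial parabolic Higgs bundles versus quiver varieties}\label{sec:main}

From now on we fix a type $v$, eigenvalues $\xi$ such that $\lambda:=\lambda(\xi)$ is orthogonal to $v$, and weights
$$0\leq\beta_{i1}<\cdots<\beta_{is_i}<1,$$
where $\beta_{ij}$ is attached to $E_{i,j-1}/E_{ij}$. Define $\theta\in\R^I$ by $\theta_{ij}:=\beta_{i,j+1}-\beta_{ij}$ and $\theta\cdot v=0$. Note that
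\begin{equation}\label{eq:leg}
0<\theta\cdot\rho<1\quad\text{for every leg root }\rho.
\end{equation}
Let $E$ be a PHB of degree $0$ with $\theta\cdot\ty E=0$. The usual $\beta$-stability condition on parabolic slopes reads
$$
\deg F+\theta\cdot\ty F<0\quad\text{for all proper nonzero invariant subbundles }F,
$$
and semistability is given by the weak inequality. The $\beta$-polystable PHBs of type $v$, degree $0$ and eigenvalues $\xi$ have a moduli space, constructed as a good quotient in \cite{Y1}. Let $\cH$ be the open subset formed by the trivial ones, and let $X:=X(v;\xi,\theta)$. Put
\begin{gather*}
\Lambda_0:=\Z^I\cap\lambda^\perp\cap\theta^\perp,\qquad N(w):=-(w,v-w),\\
\cW:=\{\,w \mid w \text{ and } v-w \text{ are positive roots},\ \lambda\cdot w=0,\ \theta\cdot w\geq 1\,\}.
\end{gather*}

\begin{Theorem}\label{thm:main}
The correspondence \eqref{eq:dict} identifies $\cH$ with the complement of a closed subset $Z\subset X$. Suppose that $X$ has a stable point, that is, $v\in\Sigma(\Lambda_0)$. Then the following hold.
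\begin{enumerate}
\item If $\cW$ is empty, then $Z$ is empty, and so $\cH\cong X$.
\item If $\cW$ is nonempty and $N_0:=\min_{w\in\cW}N(w)$, then $Z$ is nonempty and
$$\dim X-\dim Z=\max\{0,\,N_0-1\}.$$
In this case $\cH$ and $X$ are not isomorphic as algebraic varieties, and $\cH$ is empty if and only if $N_0\leq1$.
\end{enumerate}
\end{Theorem}

We prove the first assertion now. It is convenient to do so in a family. Let $B$ be a linear space of pairs $(\epsilon,\zeta)$ with $\lambda(\zeta)\cdot v=0$, containing $(0,\xi)$. Let $\cX\to B$ be the GIT quotient with fibers $\cX_{(\epsilon,\zeta)}=X(v;\zeta,\theta)$. We view the points of this fiber as $(\epsilon,\zeta)$-connections. Call an invariant subbundle $F$ \emph{bad} if
$$\deg F<0\quad\text{and}\quad\deg F+\theta\cdot\ty F\geq0,$$
and let $\cZ\subset\cX$ be the set of $\theta$-polystable connections with a bad subbundle.

\begin{proposition}\label{prop:open}
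The set $\cZ$ is closed. Its fiber $Z$ over $(0,\xi)$ consists of the points of $X$ having a $\theta$-stable summand which is not $\beta$-stable, and $\cH\cong X\setminus Z$.
\end{proposition}
\begin{proof}
$\bullet$ We show that having a bad subbundle is a closed condition on $\theta$-semistable connections. There are finitely many possible degrees $d$ and types $u$. By properness of the Quot scheme, a limit of bad subbundles with invariants $(d,u)$ is an invariant subsheaf $F'\subset E$ of degree $d$. The preimage of $E_{ij}$ in the fiber $F'_{x_i}$ has dimension at least $u_{ij}$. Let $F$ be the saturation of $F'$. Let $t$ be the length of $F/F'$, and $t_i$ its length at $x_i$. Then $\ty F_{ij}\geq u_{ij}-t_i$, and so
$$
\deg F+\theta\cdot\ty F\ \geq\ d+\theta\cdot u+t-\sum_{i,j}t_i\theta_{ij}.
$$
If $t=0$, then $F$ is bad. If $t>0$, the right-hand side is positive by \eqref{eq:leg}. Semistability then forces $\deg F<0$, and $F$ is again bad. The image of a closed invariant set in a good quotient is closed, and consists of the closed orbits contained in that set. So $\cZ$ is closed.

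$\bullet$ Let $E=\bigoplus E_l$ be a sum of $\theta$-stable PHBs. If some $E_l$ is not $\beta$-stable, a subbundle violating stability has negative degree, so it is bad. Suppose that all $E_l$ are $\beta$-stable. Then an invariant subbundle with $\deg F+\theta\cdot\ty F\geq0$ is isomorphic to a sum of some of the $E_l$, so it has degree $0$.

$\bullet$ Consequently a PHB is $\theta$-semistable with image in $X\setminus Z$ if and only if it is an iterated extension of trivial $\beta$-stable PHBs of the same parabolic slope. This also characterizes the $\beta$-semistable PHBs with image in $\cH$. Thus $X\setminus Z$ and $\cH$ corepresent the same moduli functor, and they are isomorphic.
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} also settles the case in which $X$ is nonempty but has no stable point. By \cite[Theorem 1.1]{CB2} and hyperk\"ahler rotation, $v$ has a coarsest decomposition $v=\sum v_l$ into elements of $\Sigma(\Lambda_0)$, and the direct sum map $\prod X(v_l;\xi,\theta)\to X$ is surjective with finite fibers. By Proposition~\ref{prop:open}, a direct sum lies in $Z$ exactly when one of its terms lies in the corresponding set $Z(v_l)$. So $Z$ is empty if and only if all $Z(v_l)$ are, and otherwise its codimension is the least of the codimensions of the nonempty $Z(v_l)$.
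\end{Remark}

In the rest of the paper we assume that $v\in\Sigma(\Lambda_0)$. For $w\in\cW$ we write $w':=v-w$ and
$$
d(w):=p(v)+p(w)+p(w')=2p(v)-\big(N(w)-1\big).
$$
By (R1) and \eqref{eq:leg}, both $w$ and $w'$ are types. They are not proportional, since $\theta\cdot w\neq0$.

\section{Wall crossing and the upper bound}\label{sec:upper}

A stable point of $Z$ becomes strictly semistable, as a PHB, when the weights are scaled down by a suitable factor. We bound $\dim Z$ using the resulting Jordan--H\"older filtrations. The first lemma is a version of Laumon's isotropy argument \cite{Lau}.

\begin{lemma}\label{lem:iso}
Suppose that all $\vartheta_{ij}>0$. Let a variety $T$ parameterize trivial $\vartheta$-stable PHBs of type $u$ and eigenvalues $\zeta$, each with a filtration by invariant subbundles whose quotients have fixed types $u_j$.
\begin{enumerate}
\item If the quotients are bricks, the image of $T$ in $X(u;\zeta,\vartheta)$ has dimension at most $p(u)+\sum p(u_j)$.
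\item If the quotients have zero Higgs field, the image has dimension at most $p(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $T$ is smooth and irreducible. Let $U\subset\HH^1(E,E)$ be the image of the tangent space at a general point. The classes in $U$ are represented by cocycles preserving the filtration. The trace of a filtered endomorphism is the sum of its traces on the quotients $S_j$. Hence the pull-back of $\omega$ to $T$ is the sum of the pull-backs of the forms on $\HH^1(S_j,S_j)$. Let $2\rho$ be the rank of $\omega|_U$. In case (1) we get $\rho\leq\sum p(u_j)$. In case (2) the cocycles for the $S_j$ have no Higgs field component, so $\rho=0$. Finally, the radical of $\omega|_U$ lies in $U^\perp$, which gives $\dim U-2\rho\leq2p(u)-\dim U$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\tau\geq1$ and let $v=u_1+\cdots+u_k$, where the $u_j$ are positive roots with $\lambda\cdot u_j=0$ and $\theta\cdot u_j\in\tau\Z$, not all in $\Lambda_0$. Then some $w\in\cW$ satisfies
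$$p(w)+p(w')\geq\min\Big\{p(v),\sum_jp(u_j)\Big\}.$$
\end{lemma}
\begin{proof}
We use induction on $k$. If $k=2$, one of the two roots lies in $\cW$. Let $k\geq3$. If $(u_j,u_l)<0$ with $j\neq l$, then $u_j+u_l$ is a root and $p(u_j+u_l)\geq p(u_j)+p(u_l)$. We can merge the two terms and apply induction, unless they are the only terms outside $\Lambda_0$. Two cases remain.

$\bullet$ The only pair with negative product is $u_1,u_2$, and all other terms lie in $\Lambda_0$. Then $v=(u_1+u_2)+u_3+\cdots+u_k$ is a sum of positive roots in $\Lambda_0$ with nonnegative products. By Lemma~\ref{lem:split} this contradicts $v\in\Sigma(\Lambda_0)$.

$\bullet$ No pair has negative product. Lemma~\ref{lem:split} gives $j$ such that $v-u_j$ is a positive root and $p(u_j)+p(v-u_j)>p(v)$. Since $v\in\Sigma(\Lambda_0)$, we have $u_j\notin\Lambda_0$. So $u_j$ or $v-u_j$ lies in $\cW$.
\end{proof}

\begin{proposition}\label{prop:upper}
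If $\cW$ is empty, then so is $Z$. Otherwise $\dim Z\leq\max_{w\in\cW}d(w)$.
\end{proposition}
\begin{proof}
Let $E_1\oplus\cdots\oplus E_m$ be a point of $Z$, where $E_l$ is $\theta$-stable of type $v_l$ and $E_1$ is not $\beta$-stable. The $v_l$ are positive roots in $\Lambda_0$ by Theorem~\ref{thm:CB}, so $\sum p(v_l)\leq p(v)$. Let $\tau\geq1$ be the maximum of $\theta\cdot\ty F/|\deg F|$ over the bad subbundles $F\subset E_1$. Then $E_1$ is semistable for the weights $\beta/\tau$, and a maximizing $F$ is a term of a Jordan--H\"older filtration. The quotients $S_j$ of this filtration are bricks. Their types $u_j$ are roots by Lemma~\ref{lem:brick}, and
$$\lambda\cdot u_j=0,\qquad\theta\cdot u_j=-\tau\deg S_j.$$
Not all $\deg S_j$ vanish, since $\deg F<0$.

The filtered PHBs obtained in this way form countably many families. Apply Lemma~\ref{lem:iso} to $E_1$ and Theorem~\ref{thm:CB} to the other summands. The points of $Z$ with given discrete data then form a set of dimension at most
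$$
p(v_1)+\sum_jp(u_j)+2\sum_{l\geq2}p(v_l)\ \leq\ p(v)+\sum_jp(u_j)+\sum_{l\geq2}p(v_l).
$$
This dimension is also at most $2p(v)$. Lemma~\ref{lem:merge}, applied to $v=\sum_ju_j+\sum_{l\geq2}v_l$, gives $w\in\cW$ such that it is at most $d(w)$.
\end{proof}

\section{Reducible Fuchsian systems}\label{sec:fuchs}

In this section a \emph{connection} is a $(1,\zeta)$-connection with $\zeta$ nonresonant.

\subsection{Triviality of general extensions}
A bundle $E$ of degree $0$ is trivial if and only if $H^0(E(-1))=0$. In any degree we have $h^0(E(-1))-h^1(E(-1))=\deg E$ and $H^1(E(-1))^*=H^0(E^*(-1))$. Given $s\in H^0(E(-1))$ and $\sigma\in H^0(E^*(-1))$, the section $s\otimes\sigma$ of $End(E)\otimes K$ defines a class $[s\otimes\sigma]\in\HH^1(E,E)$. This class vanishes if and only if $s\otimes\sigma=\nabla f$ for a global parabolic endomorphism $f$.

Let $\kappa\in\HH^1(E,E)$ be a first order deformation. Up to sign, $\omega(\kappa,[s\otimes\sigma])$ is the pairing of $\sigma$ with the obstruction in $H^1(E(-1))$ to extending $s$. In a family over a smooth base on which $h^0(E(-1))$ is constant, all sections extend. Hence
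\begin{equation}\label{eq:petri}
\omega(\kappa,[s\otimes\sigma])=0\quad\text{for all $\kappa$ tangent to such a family.}
\end{equation}

Put $\Bbbk:=\C(z)$ and let $E_\Bbbk$ be the space of rational sections of $E$. We trivialize $\cO(-1)$ over $\C$ by a square root of $dz$, and write $\nabla$ also for $\nabla_{d/dz}$. Then $s\in E_\Bbbk$ and $\sigma\in E_\Bbbk^*$, and the equation $\nabla f=s\otimes\sigma$ reads
\begin{equation}\label{eq:rankone}
\nabla(fx)=f(\nabla x)+\sigma(x)\,s .
\end{equation}
Invariant subspaces of $E_\Bbbk$ correspond to invariant subbundles of $E$.

The next proof adapts the usual proof of Laffey's theorem on commutators of rank one \cite{Laf}.

\begin{lemma}\label{lem:natural}
A general member $E$ of a complete family of irreducible connections has $h^0(E(-1))=0$ or $h^1(E(-1))=0$. In particular it is trivial if it has degree $0$.
\end{lemma}
\begin{proof}
Otherwise take nonzero $s$ and $\sigma$. By \eqref{eq:petri} we have $s\otimes\sigma=\nabla f$ for a global endomorphism $f$, which is not a scalar. Its characteristic polynomial is constant. Subtracting an eigenvalue, we may assume that the kernel and the image of $f$ in $E_\Bbbk$ are proper and nonzero. If $\sigma$ vanishes on the kernel, then the kernel is invariant by \eqref{eq:rankone}. If not, \eqref{eq:rankone} shows first that $s$ lies in the image, and then that the image is invariant. Both cases contradict irreducibility.
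\end{proof}

Let $F$ and $G$ be bricks of types $u$ and $u'$, with $\HH^0(F,G)=\HH^0(G,F)=0$ and $(u,u')<0$. Place them in complete families in which these properties persist. By \eqref{eq:euler}, the spaces $\HH^1(G,F)$ form a vector bundle of rank $-(u,u')$ over the product of the bases. The complement $T(F,G)$ of its zero section parameterizes nonsplit extensions
$$0\longrightarrow F\longrightarrow E\longrightarrow G\longrightarrow0,$$
where we keep the letters $F$ and $G$ for the deformed connections. Let $C'\subset C(E,E)$ be the subcomplex of maps preserving $F$. There are exact sequences
\begin{gather*}
0\to C(G,F)\to C'\to C(F,F)\oplus C(G,G)\to0,\\
0\to C'\to C(E,E)\to C(F,G)\to0 .
\end{gather*}
Since $E$ is nonsplit and $\HH^2(G,F)=0$, the first one gives
$$0\to\C\to\HH^1(G,F)\to\HH^1(C')\to\HH^1(F,F)\oplus\HH^1(G,G)\to0.$$
So the tangent space of $T(F,G)$ maps onto $\HH^1(C')$. By the second sequence, $\HH^1(C')$ injects into $\HH^1(E,E)$. Thus the image of the Kodaira--Spencer map of $T(F,G)$ is $\HH^1(C')$, and by \eqref{eq:p}
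\begin{equation}\label{eq:dimC}
\dim\HH^1(C')=p(u+u')+p(u)+p(u').
\end{equation}

The following theorem is the main step of the paper. The modules in its proof are modelled on the bundles used by Lazarsfeld \cite{Laz} for curves on K3 surfaces, with the ring of differential operators in place of the structure sheaf.

\begin{Theorem}\label{thm:ext}
Let $F$ and $G$ be irreducible connections of degrees $-1$ and $1$, with $(\ty F,\ty G)<0$. Then a general member of $T(F,G)$ is trivial.
\end{Theorem}
\begin{proof}
Let $E$ be a general member. Irreducibility is an open condition, so by Lemma~\ref{lem:natural} we have
$$H^0(F(-1))=H^0(G^*(-1))=0,\qquad h^0(G(-1))=h^0(F^*(-1))=1.$$
Suppose that $E$ is not trivial, and choose nonzero $\tilde s\in H^0(E(-1))$ and $\tilde\sigma\in H^0(E^*(-1))$. The image $s$ of $\tilde s$ in $G$ spans $H^0(G(-1))$, and the restriction $\sigma$ of $\tilde\sigma$ to $F$ spans $H^0(F^*(-1))$.

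$\bullet$ We first construct two maps. By \eqref{eq:petri}, the class $[\tilde s\otimes\tilde\sigma]$ is orthogonal to $\HH^1(C')$. The complexes $C(E,F)$ and $C(G,E)$ are contained in $C'$. By duality, the images of the class in $\HH^1(F,E)$ and in $\HH^1(E,G)$ vanish. So there are parabolic maps $f_1:F\to E$ and $f_2:E\to G$ with
$$\nabla f_1=\tilde s\otimes\sigma,\qquad\nabla f_2=s\otimes\tilde\sigma.$$
Now $\tilde\sigma f_1$ is a constant multiple of $\sigma$, and $f_2\tilde s$ is a constant multiple of $s$. Subtract a multiple of the inclusion from $f_1$ and a multiple of the projection from $f_2$, so that both vanish. Then $\nabla(f_2f_1)=s\otimes\tilde\sigma f_1+f_2\tilde s\otimes\sigma=0$. As $\HH^0(F,G)=0$, we obtain
\begin{equation}\label{eq:three}
\tilde\sigma f_1=0,\qquad f_2\tilde s=0,\qquad f_2f_1=0 .
\end{equation}

$\bullet$ Let $\cD:=\Bbbk[\partial]$ be the ring of differential operators, acting on $E_\Bbbk$ and $G_\Bbbk$ through $\nabla$. Make $M_E:=\cD\oplus E_\Bbbk$ into a left $\cD$-module by
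$$\partial\cdot(P,x):=(\partial P+\tilde\sigma(x),\,\nabla x),$$
where $\partial P$ is the product in $\cD$. Then $M_F:=\cD\oplus F_\Bbbk$ is a submodule.

We claim that every nonzero submodule of $M_E$ has finite codimension over $\Bbbk$. If it contains an element $(P,x)$ with $P\neq0$, this is clear, since $\partial$ raises the order of $P$ by one. Otherwise it is a nonzero invariant subspace of $E_\Bbbk$ on which $\tilde\sigma$ vanishes. But $E$ is a nonsplit extension of irreducible connections, so every nonzero invariant subspace contains $F_\Bbbk$, and $\sigma\neq0$. This proves the claim.

$\bullet$ Define $\Psi:M_F\to M_E$ and $\Pi:M_E\to G_\Bbbk$ by
$$\Psi(P,x):=P\cdot(0,\tilde s)+(0,f_1x),\qquad\Pi(P,x):=Ps+f_2x .$$
Both maps are $\Bbbk$-linear. They also commute with $\partial$, because
$$
\partial\cdot(0,f_1x)=\big(0,\,f_1\nabla x+\sigma(x)\tilde s\big),\qquad\nabla(f_2x)=f_2\nabla x+\tilde\sigma(x)s,
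$$
where the first equality uses $\tilde\sigma f_1=0$. By \eqref{eq:three}, $\Pi\Psi(P,x)=P(f_2\tilde s)+f_2f_1x=0$.

$\bullet$ For $m\geq0$ let $M_E^m$ and $M_F^m$ be the subspaces where $P$ has order less than $m$. Since $(0,\tilde s)\in M_E^0$ and $\partial M_E^m\subset M_E^{m+1}$, we have
$$\Psi(M_F^{m+1})\subset M_E^m\cap\ker\Pi .$$
The section $s$ generates the irreducible module $G_\Bbbk$, so $\Pi$ maps $M_E^m$ onto $G_\Bbbk$ for large $m$. The right-hand side then has dimension $m+\rk F$, whereas $M_F^{m+1}$ has dimension $m+1+\rk F$. Thus $\ker\Psi\neq0$. By the claim, the image of $\Psi$ is finite-dimensional. By the claim again, it is zero. This contradicts $\Psi(1,0)=(0,\tilde s)\neq0$.
\end{proof}

\subsection{Exponents adapted to a decomposition}
Assume from now on that $\cW$ is nonempty. For $w\in\cW$ put
$$B_w:=\{(\epsilon,\zeta)\mid\lambda(\zeta)\cdot v=0,\ \lambda(\zeta)\cdot w=-\epsilon\}.$$
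This linear space contains $(0,\xi)$, and we form $\cZ\subset\cX$ over it. Let $v^\circ$ be the indivisible positive vector proportional to $v$, and put $\tau:=\theta\cdot w\geq1$. For very general $(1,\zeta)\in B_w$ we have
$$L_\zeta=L:=\Z w+\Z v^\circ.$$
The elements of $L$ are orthogonal to $\lambda$ and satisfy $\theta\cdot u=-\tau\,\lambda(\zeta)\cdot u\in\tau\Z$. By \eqref{eq:leg} none of them is a leg root, so $\zeta$ is nonresonant. By \eqref{eq:fuchs}, every $(1,\zeta)$-connection $F$ has $\ty F\in L$ and
\begin{equation}\label{eq:tau}
\theta\cdot\ty F=-\tau\deg F .
\end{equation}
In particular, all invariant subbundles of negative degree are bad, and a $\theta$-stable connection has no proper nonzero invariant subbundle of degree $0$.

\begin{proposition}\label{prop:total}
If $N(w)\leq1$, then for very general $(1,\zeta)\in B_w$ every stable point of $\cX_{(1,\zeta)}$ lies in $\cZ$.
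\end{proposition}
\begin{proof}
It suffices to show that no connection $E$ of type $v$ is irreducible.

$\bullet$ Suppose that $c\in\{w,w'\}$ is real. Then $(c,v)=2-N(w)>0$. Writing $c$ as a sum of elements of $\Sigma(L)$, we obtain from Theorem~\ref{thm:CBS} a connection $A$ of type $c$. By \eqref{eq:euler} there is a nonzero morphism $A\to E$ or $E\to A$. Since $\rk A<\rk E$, the connection $E$ is reducible.

$\bullet$ Suppose that $w$ and $w'$ are imaginary. By Lemma~\ref{lem:imag}, $N(w)=1$ and there is $\nu\in\Z^I$ with $\nu\cdot w=1$ and $\nu\cdot v=0$. Add integers to the $\zeta_{ij}$ to get $\zeta'$ with $\lambda(\zeta')=\lambda(\zeta)+\nu$. Then $\lambda(\zeta')$ is orthogonal to $w$ and $w'$. If $E$ were irreducible, its local system would define an irreducible $(1,\zeta')$-connection of type $v$ and degree $0$. By Lemma~\ref{lem:natural} there would be a trivial one. The corresponding quiver representation is simple: the residues have no common proper nonzero invariant subspace, the $\mathsf q_{ij}$ are injective, and the $\mathsf p_{ij}$ are surjective by nonresonance. Theorem~\ref{thm:CB} with $\vartheta=0$ then gives $p(v)>p(w)+p(w')$, which contradicts $N(w)=1$.
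\end{proof}

When $N_0\geq2$ we would like to apply Theorem~\ref{thm:ext} to irreducible connections of types $w$ and $w'$. These exist for a suitable choice of $w$, with one exception.

\begin{lemma}\label{lem:choice}
Suppose that $N_0\geq2$. There is $w\in\cW$ with $N(w)=N_0$ such that one of the following holds.
\begin{enumerate}
\item[(i)] Both $w$ and $w'$ lie in $\Sigma(L)$.
\item[(ii)] There are $a_+,a_-,b\in\Sigma(L)$ with $w=a_++b$, $w'=a_-$, $\theta\cdot b=0$, $(a_+,a_-)=-3$ and $(a_\pm,b)=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the elements of $\cW$ with $N(w)=N_0$, choose one with $\tau=\theta\cdot w$ maximal. Suppose that $u$ and $v-u$ are positive roots in $L$. If $\theta\cdot u=0$, then $N(u)\geq2$ because $v\in\Sigma(\Lambda_0)$. If $\theta\cdot u\neq0$, then $u$ or $v-u$ lies in $\cW$. So $N(u)\geq N_0$, and equality forces $\theta\cdot u=\pm\tau$.

Assume that $c\in\{w,w'\}$ is not in $\Sigma(L)$, and put $c':=v-c$. Write $c=\sum u_j$ as a sum of at least two positive roots in $L$ with $\sum p(u_j)\geq p(c)$. By merging pairs with negative product, or else by Lemma~\ref{lem:split}, we can reduce to two terms. Thus $c=a+b$, with $a,b$ positive roots in $L$ and $(a,b)\geq-1$.

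We have $(a,c')+(b,c')=-N_0$. If $(b,c')\geq0$, then $(a,c')<0$, so $v-b=a+c'$ is a root and $N(b)\leq1$. This is impossible. By symmetry both products are negative, and so $v-a$ and $v-b$ are roots. We may assume that $\theta\cdot a\neq0$. Then
$$N_0+2\ \leq\ N(a)+N(b)=N_0-2(a,b)\ \leq\ N_0+2,$$
so $N(a)=N_0$, $N(b)=2$ and $(a,b)=-1$. If $\theta\cdot b\neq0$, then $N_0=2$, and $\theta$ takes a value $\pm\tau$ on each of $a,b,c'$. These three values cannot add up to $0$.

Therefore $b=kv^\circ$, where $v=mv^\circ$ and $0<k<m$. From $2=N(b)=-k(m-k)(v^\circ,v^\circ)$ we get $v=2b$, $b=v^\circ$ and $(b,b)=-2$. Hence $b=a+c'$ and
$$(a,a)+(a,c')=(c',c')+(a,c')=-1.$$
Since $(a,c')<0$ and $(a,a)$ is even and at most $2$, there are two cases.

$\bullet$ $(a,a)=(c',c')=0$ and $(a,c')=-1$, so that $N_0=2$. By Lemma~\ref{lem:imag}, one of $\pm(a-c')$ is a positive root $u$. The vector $v-u$ equals $a+3c'$ or $3a+c'$, which is a root by (R2) and (R3). But $N(u)=2$ and $\theta\cdot u=\pm2\tau$, a contradiction.

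$\bullet$ $(a,a)=(c',c')=2$ and $(a,c')=-3$, so that $N_0=4$. Here $L=\Z a+\Z c'$. A combination of $a$ and $c'$ with coefficients of opposite signs has $(u,u)>2$. So the positive roots in $L$ are nonnegative combinations of $a$ and $c'$. As $p(b)=2$ and $p(a)=p(c')=0$, it follows that $a,c',b\in\Sigma(L)$. Rename $a,c'$ as $a_\pm$, with $\theta\cdot a_\pm=\pm\tau$, and replace $w$ by the root $a_++b$. This changes neither $N(w)$ nor $L$, and (ii) holds.
\end{proof}

Let $\cY\subset\cX$ be the set of stable points $E$ having an invariant subbundle $F$ of type $w$ and degree $-1$ such that $F$ and $E/F$ are slope stable. It is a constructible subset of $\cZ$.

\begin{proposition}\label{prop:generic}
Suppose that $N_0\geq2$ and let $w$ be as in Lemma~\ref{lem:choice}. Then $\dim\cY_{(1,\zeta)}\geq d(w)$ for very general $(1,\zeta)\in B_w$.
\end{proposition}
\begin{proof}
It suffices to find slope stable connections $F$ and $G$ of types $w$ and $w'$, with no nonzero morphisms between them, and a trivial $\theta$-stable extension of $G$ by $F$. Indeed, these conditions are open. So a nonempty open subset of $T(F,G)$ maps to $\cY_{(1,\zeta)}$, and by \eqref{eq:dimC} its image has dimension $d(w)$.

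$\bullet$ In case (i), Theorems~\ref{thm:CBS} and \ref{thm:ext} give a trivial nonsplit extension with $F$ and $G$ irreducible. Its only proper nonzero invariant subbundle is $F$, of degree $-1$. So it is $\theta$-stable.

$\bullet$ In case (ii), take irreducible connections $S_+,S_0,G$ of types $a_+,b,a_-$. By \eqref{eq:tau} their degrees are $-1,0,1$. By Lemma~\ref{lem:natural} and Theorem~\ref{thm:ext}, we may assume that $S_0$ is trivial and that some extension $E_1$ of $G$ by $S_+$ is trivial. Let $F_t$ be the extension of $S_0$ by $S_+$ with class $t\in\HH^1(S_0,S_+)\cong\C$. The spaces $\HH^1(G,F_t)$ form a vector bundle over this line. One of its points over $t=0$ is the trivial connection $E_1\oplus S_0$, so a general point $E$ is trivial too.

For a general point we also have $t\neq0$, and its image under the surjection $\HH^1(G,F_t)\to\HH^1(G,S_0)\cong\C$ is nonzero. So neither $F_t$ nor $E/S_+$ splits, and the only proper nonzero invariant subbundles of $E$ are $S_+$ and $F_t$. Both have degree $-1$. Thus $E$ is $\theta$-stable and $F:=F_t$ is slope stable. Finally, $G$ is not a composition factor of $F$, so there are no nonzero morphisms between them.
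\end{proof}

\section{From connections to parabolic Higgs bundles}\label{sec:lower}

We must now pass from a very general point of $B_w$ to the point $(0,\xi)$. The group $\C^*$ acts on $\cX$ by scaling $(\epsilon,\zeta,\nabla)$, and it preserves $\cY$ and $\cZ$. On representations it scales the maps $\mathsf p_{ij}$. It contracts the affine quotient to a point, so every orbit in $\cX$ has a limit in the central fiber $\cX_0$ as the scalar tends to $0$. This suffices when $\xi=0$. For other $\xi$ we need to know that the closure of $\cY$ does not miss the fiber over $(0,\xi)$. We will deduce this from an upper bound on its central fiber.

Write $\chi(E)$ for the characteristic polynomial of the Higgs field of a PHB $E$.

\begin{lemma}\label{lem:base}
The polynomials $\chi(E)$, for $E$ a brick of type $u$ with $(\epsilon,\zeta)=(0,0)$, lie in a countable union of varieties of dimension at most $p(u)$.
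\end{lemma}
\begin{proof}
These bricks lie in countably many families over smooth bases, so it suffices to bound the rank of $d\chi$ on $\HH^1(E,E)$. For $k\geq0$ and a \v Cech $1$-cocycle $c$ with values in $K(D)^{-k}$, the pair $(c\,\Phi^k,0)$ is a cocycle of $C(E,E)$. These classes span an isotropic subspace $U$, so $\dim U\leq p(u)$. Let $\dot\Phi$ be the Higgs field component of a deformation. Up to sign, its pairing with $(c\,\Phi^k,0)$ is the Serre pairing of $c$ with $\tr(\Phi^k\dot\Phi)\in H^0(K(D)^k\otimes K)$. This section is the derivative of $\tr\Phi^{k+1}/(k+1)$. Hence $d\chi$ vanishes on $U^\perp$, which has codimension at most $p(u)$.
\end{proof}

Choose a general $\theta'\in v^\perp$ close to $\theta$, and let $\cX'\to B_w$ be the corresponding family. Then $\theta'$-semistable representations are $\theta$-semistable, and $\theta$-stable ones are $\theta'$-stable. So there is a projective morphism $\cX'\to\cX$ whose image contains the closure of the stable locus.

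\begin{lemma}\label{lem:fiber}
The fibers of $\chi$ on $\cX'_0=X(v;0,\theta')$ have dimension at most $p(v)$.
\end{lemma}
\begin{proof}
Consider first the locus where $\Phi$ is nilpotent. The stable summands of a point of $\cX'_0$ have types $v_l$ which are roots proportional to $v$. These lie in $\Lambda_0$, so $\sum p(v_l)\leq p(v)$. Filter each summand by the kernels of the powers of $\Phi$. Lemma~\ref{lem:iso}(2) shows that the nilpotent locus has dimension at most $p(v)$.

Now let $A$ be an irreducible component of another fiber. The closure of $\C^*\cdot A$ has dimension $\dim A+1$, and $\chi$ maps it to a curve. It meets the nilpotent locus, since limits exist. The intersection is a fiber of the map to that curve, so it has dimension at least $\dim A$.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $N_0\geq2$ and let $w$ be as in Lemma~\ref{lem:choice}. Then $Z$ is nonempty and $\dim Z\geq d(w)$.
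\end{proposition}
\begin{proof}
By Proposition~\ref{prop:generic} and $\C^*$-invariance, the closure of $\cY$ has an irreducible component $Y$ with $\dim Y\geq d(w)+\dim B_w$. It is $\C^*$-invariant, so its central fiber $Y_0$ is nonempty. It lies in $\cZ$ by Proposition~\ref{prop:open}.

$\bullet$ We claim that $\dim Y_0\leq d(w)$. Let $y\in Y_0$. A good quotient maps closed invariant sets to closed sets. Hence there is a family $E$ of trivial $\theta$-semistable connections over the local ring $R$ of a smooth curve, with special member representing $y$ and generic member in $\cY$. After a finite base change, the subbundle $F$ is defined over the fraction field. Its saturation in $E$, and the double dual of the quotient, extend $F$ and $G:=E/F$ to vector bundles over $\CP^1_R$ with logarithmic $\epsilon$-connections. Here $\epsilon\in R$ vanishes at the closed point. Computing at the generic point of the special fiber, we see that $\chi(y)=\chi(F_0)\chi(G_0)$.

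We use Langton's theorem in the form proved by Langer \cite[Theorem 5.1]{Lan}. It states that an $R$-flat torsion-free coherent module over a smooth Lie algebroid, with slope semistable generic fiber, has a submodule with the same generic fiber and slope semistable special fiber. Apply it to the algebroid of logarithmic vector fields with anchor and bracket multiplied by $\epsilon$. We may then assume that $F_0$ and $G_0$ are slope semistable.

This modification does not change $\chi(F_0)$ or $\chi(G_0)$. Indeed, let $t$ be a uniformizer. At the generic point of the special fiber, any two invariant lattices are joined by a chain of steps $tM\subset M'\subset M$. In such a step, both $M/tM$ and $M'/tM'$ are extensions of the Higgs modules $M/M'$ and $M'/tM$, in opposite orders.

The degrees of $F_0$ and $G_0$ are $\mp1$, so they are slope stable. The flags extend over $R$ by properness, and the residue conditions are closed. Thus $F_0$ and $G_0$ are bricks of types $w$ and $w'$ with $(\epsilon,\zeta)=(0,0)$. By Lemma~\ref{lem:base}, $\dim\chi(Y_0)\leq p(w)+p(w')$. Since $Y_0$ lies in the image of $\cX'_0$, Lemma~\ref{lem:fiber} shows that the fibers of $\chi$ on $Y_0$ have dimension at most $p(v)$. This proves the claim.

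$\bullet$ If $\xi=0$, then $Y_0\subset Z$, and $\dim Y_0\geq\dim Y-\dim B_w\geq d(w)$. If $\xi\neq0$, consider the part of $Y$ over the line $\C\cdot(0,\xi)$. It is nonempty and is cut out of $Y$ by $\dim B_w-1$ equations. So it has dimension at least $d(w)+1$. By the claim, the same is true after removing $Y_0$. The fibers over the nonzero points of the line are isomorphic under $\C^*$. Therefore $Y_{(0,\xi)}\subset Z$ is nonempty, of dimension at least $d(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:open}, and (1) follows from Proposition~\ref{prop:upper}. If $N_0\geq2$, then Propositions~\ref{prop:upper} and \ref{prop:lower} give $\dim Z=2p(v)-(N_0-1)$.

If $N_0\leq1$, take $w\in\cW$ with $N(w)\leq1$. Stable points are bricks, so the stable locus of $\cX$ is smooth over $B_w$. Its very general fibers are therefore dense in it. They lie in $\cZ$ by Proposition~\ref{prop:total} and $\C^*$-invariance. As $\cZ$ is closed, $Z$ contains the stable locus of $X$. So $Z=X$ by Theorem~\ref{thm:CB}.

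Finally, an isomorphism $X\to\cH$ followed by the inclusion $\cH\subset X$ is an injective endomorphism of $X$. It is surjective by the Ax--Grothendieck theorem \cite{Ax}. So no isomorphism exists when $Z$ is nonempty.
\end{proof}

\section{Explicit formulas and examples}\label{sec:ex}

In this section $\xi=0$ and $n\geq3$. We keep the assumption that $X$ has a stable point. It holds, for instance, if $v$ is an indivisible root and the weights are generic.

For full flags in rank $r\geq 2$, that is, $s_i=r$ and $v_{ij}=r-j$, put
$$
\bar\beta_{ij}:=\beta_{ij}-\frac1r\sum_l\beta_{il},\qquad\gamma_j:=\sum_i\bar\beta_{ij},\qquad\Gamma_k:=\gamma_{r-k+1}+\cdots+\gamma_r .
$$

\begin{corollary}\label{cor:full}
For full flags, $\cH\cong X$ if and only if $\sum_j|\gamma_j|<2$. Otherwise
$$\codim Z=\min\{(n-2)\,k\,(r-k)-1\mid 0<k<r,\ \Gamma_k\geq1\}.$$
\end{corollary}
\begin{proof}
A decomposition $v=w+w'$ into two types is given by a rank $0<k<r$ and subsets $J_i\subset\{1,\ldots,r\}$ of size $k$, with $m_{ij}(w)=1$ exactly for $j\in J_i$. The reflections at the vertices of the $i$-th leg permute the $m_{ij}$. So $w$ is conjugate to the type of full flags in rank $k$. This is a simple root if $k=1$, the highest root of $D_4$ if $(k,n)=(2,3)$, and a vector in the fundamental region otherwise. Hence $w$ is a root, and likewise so is $w'$.

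By \eqref{eq:form}, $N(w)=(n-2)k(r-k)$. For fixed $k$, the maximum of $\theta\cdot w=\sum_i\sum_{j\in J_i}\bar\beta_{ij}$ is $\Gamma_k$. The $\gamma_j$ increase and have sum $0$, so $\max_k\Gamma_k=\frac12\sum_j|\gamma_j|$. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:rank2}
Let $r=2$ and $\alpha_i:=\beta_{i2}-\beta_{i1}$. Then $X$ is the hyperpolygon space $X(\alpha)$, of dimension $2(n-3)$, and $\cH$ is the space $\cH(\beta)$ of \cite{GM}. They are isomorphic if and only if $\sum\alpha_i<2$. For all other weights, $\cH(\beta)$ is obtained from $X(\alpha)$ by removing a closed subset of dimension $n-3$.

In this case the threshold can be seen by hand. Take $\Phi=0$ and let the flag at $x_i$ be spanned by $(1,x_i)$. If $\sum\alpha_i\geq2$, this point of $X(\alpha)$ is stable, since the lines are distinct and each $\alpha_i<1$. All the lines lie on the tautological subbundle $F=\cO(-1)\subset\cO^2$, and $\deg F+\theta\cdot\ty F=-1+\frac12\sum\alpha_i\geq0$.
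\end{example}

\begin{example}\label{ex:min}
Let $v=(r;1,\ldots,1)$ with $n>r\geq2$, and take generic weights with differences $\alpha_i$. Then $X$ is the higher rank hyperpolygon space of \cite{FR}, of dimension $2(r-1)(n-r-1)$. The vector $w=v-e_0$ is a root, because $n$ general lines in $\C^{r-1}$ form an indecomposable configuration. We have
$$\theta\cdot w=\frac1r\sum_i\alpha_i,\qquad N(w)=n-2r+2 .$$
Hence, if $n<2r$ and $\sum\alpha_i\geq r$, the space $\cH$ is empty. For $n=2r-1$ this happens while $X$ is smooth of dimension $2(r-1)(r-2)$.
\end{example}

\end{document}
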